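\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{A multiplicative cascade from additive feedback:\\ log-normal volatility in a market with many time horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a market where traders with horizons $1,b,b^2,\dots$ send orders of random sign, with a size proportional to the price trend on their own horizon. The fraction of traders whose horizon is at least $\tau$ is $\tau^{-\alpha}$. The dynamics is linear, causal and driven by white noise. We prove that it generates a {\it multiplicative cascade} when $\alpha$ is small. The volatility becomes log-normal with logarithmic correlations, and its intermittency coefficient is $\lambda^2\simeq 2\alpha^2$. The moments of returns of order four and above follow the parabolic multifractal spectrum, with a relative error on the anomalous exponents that vanishes with $\alpha$ {\it uniformly in the number of time scales}. The tail exponent is of order $1/\lambda$, instead of the value $1/\lambda^2$ found in a log-normal cascade. This gives a trader based model of the kind asked for by Bouchaud in 2000.
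\end{abstract}

\section{Introduction}

A log-normal variable usually signals a product of many small random factors. In turbulence the factors are attached to eddies of decreasing size, and the resulting cascade explains why the moments of the velocity field scale with anomalous exponents. The volatility of financial markets looks much the same. Yet a market {\it adds} the orders of its participants, and it is not clear what is being multiplied.

The review \cite{B} ends on this problem. The feedback model solved there has exponentially decaying correlations and the wrong distribution. A linear memory kernel repairs the correlations, but gives a Gaussian volatility. The author asks for a causal, trader based model that is both nearly log-normal and nearly logarithmically correlated, and for the role played by the roughly geometric sequence of human time scales.

We give such a model and prove that it has both properties. No exponential function and no long-memory noise is put in by hand. Section 2 recalls what is known, and Section 3 describes the model and the results. The proofs, which are self-contained apart from standard stochastic calculus, occupy Sections 4 to 6.

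\section{Volatility cascades: a short review}

\subsection{The laws to be explained}

Let $x_t$ be the price and $\sigma_t$ the volatility. The data discussed in \cite{B} suggest that $\log\sigma$ is nearly Gaussian, and that for lags $\tau$ below a large time $T$,
\be
{\rm Cov}(\log\sigma_0,\log\sigma_\tau)\simeq\lambda^2\log\frac T\tau,\qquad
\av{|x_\tau-x_0|^q}\propto\tau^{\frac q2[1-\lambda^2(q-2)]},
\label{target}
\ee
with $\lambda^2\simeq0.05$. The multifractal random walk \cite{BDM} is built to have these properties. Like other cascade models \cite{MFC,CF,FS}, including the causal ones, it postulates a product or an exponential. Its moments diverge only at $q=1/\lambda^2$, far above the observed tail exponent.

\subsection{Models of feedback}

The idea that traders with different horizons react to past price changes goes back to the {\sc harch} model \cite{HARCH} and to Zumbach and Lynch \cite{ZL}. It also underlies quadratic Hawkes and path dependent volatility models \cite{BDB,GL}. The closest work to ours is that of Borland and Bouchaud \cite{BB}, who add up squared price changes with power-law weights. Our model is theirs, with exponential windows and geometric horizons. At a fixed distance from instability they computed a correlation decaying as $\tau^{-2\alpha}$.\footnote{Their exponent $\alpha$ is our $1+\alpha$.} Their simulations showed multiscaling and a nearly logarithmic variogram, but a log-normal law fitted poorly at the parameters they used. Partial results on the tails of {\sc harch} processes are in \cite{EG}.

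Rigorous limits of order flow models lead to rough volatility \cite{JR,DJR,Unified,Ram} rather than to (\ref{target}). Rough log-normal volatility has been obtained by letting orders act on $\log\sigma$ directly \cite{HHWX}. In another field, linear equations with weak multiplicative noise on many scales are known to have log-normal limits \cite{CSZ}. Theorem \ref{T2} below is of that family, although in \cite{CSZ} the effective coupling changes with the scale. We know of no earlier derivation of (\ref{target}) from additive feedback.

\section{A simple model with many time horizons}

\subsection{Traders and prices}

Fix $b>1$, $\alpha>0$ and an integer $n\ge1$, and set
\[
h=\log b,\qquad \tau_j=1/\kappa_j=b^j,\qquad T=b^n,\qquad \rho=b^{-\alpha},\qquad \delta=1-\rho\simeq\alpha h .
\]
For $0\le j<n$, a fraction $g_j=\delta\rho^j$ of the traders has horizon $\tau_j$. They watch the trend $Y_j$, whose normalized square $Q_j$ is their estimate of the variance:
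\be
Y_j(t)=\int_{-\infty}^te^{-\kappa_j(t-s)/2}\,dx_s,\qquad Q_j=\kappa_jY_j^2 .
\ee
The remaining fraction $g_n=\rho^n=T^{-\alpha}$ ignores the price and keeps $Q_n=1$. Each trader sends orders of independent random signs, with size $\sqrt{Q_j}$, and the price moves in proportion to the net order flow. Summing within each class gives
\be
dx=\sum_{j<n}\sqrt{g_j\kappa_j}\,Y_j\,dW_j+\sqrt{g_n}\,dW_n,\qquad dY_j=-\tfrac12\kappa_jY_j\,dt+dx,
\label{model}
\ee
where the $W_j$ are independent Brownian motions. The price is a martingale. Its variance rate is the average estimate in the population:
\be
V\equiv\sigma^2=\sum_{j\le n}g_jQ_j,\qquad dQ_j=\kappa_j(V-Q_j)\,dt+2\kappa_jY_j\,dx\quad(j<n).
\label{dQ}
\ee
The feedback has unit gain: if all traders estimate the same variance, the market realizes it. This is an assumption of the model, and it brings the market close to instability when $T$ is large.

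Equation (\ref{model}) is linear. For the difference of two solutions with the same noise, the means $m_j=\av{Q_j}$ obey $\dot m_j=\kappa_j(\sum_{i<n}g_im_i-m_j)$, and decay exponentially since $\sum_{i<n}g_i<1$. There is therefore a unique stationary solution of finite variance, with $\av{Y_j}=0$ and $\av V=1$. All statements refer to this solution.

\subsection{The hidden product}

Let $A_k=\rho^{-k}\sum_{j=k}^{n}g_jQ_j$ be the average estimate among traders of horizon at least $\tau_k$. Then $A_0=V$, $A_n=1$ and $A_k=\rho A_{k+1}+\delta Q_k$, so that
\be
V=\prod_{k=0}^{n-1}\left[1+\delta\left(\frac{Q_k}{A_{k+1}}-1\right)\right].
\label{product}
\ee
The following heuristic suggests the answer. If class $k$ saw a Brownian motion of variance $A_{k+1}$, the ratios in (\ref{product}) would be squares of standard Gaussian variables, with correlations $\sech((j-k)h/2)$. Each scale would add $2\delta^2\sum_i\sech^2(ih/2)$ to the variance of $\log V$. This leads us to define
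\be
\lambda^2=2\vartheta\alpha^2,\qquad
\vartheta=\frac h4\sum_{i\in\mathbb Z}\sech^2\frac{ih}2=1+2\sum_{l\ge1}\frac{2\pi^2l/h}{\sinh(2\pi^2l/h)},
\label{lambda}
\ee
where the last form follows from Poisson summation. The difficulty is that $Y_k$ is driven by $V$ and not by $A_{k+1}$, and their ratio fluctuates without bound as $k$ grows.

\subsection{Results}

\begin{theorem}[multiscaling]\label{T1}
Fix $b>1$, $q\ge4$ and $0<\epsilon<1$. There are $\alpha_0>0$ and $C$ such that, for all $\alpha\le\alpha_0$, all $n$ and all $1\le\tau\le T$,
\be
\frac1C\left(\frac T\tau\right)^{(1-\epsilon)\lambda^2q(q-2)/2}\le\frac{\av{|x_\tau-x_0|^q}}{\tau^{q/2}}\le C\left(\frac T\tau\right)^{(1+\epsilon)\lambda^2q(q-2)/2}.
\label{ms}
\ee
The same bounds hold for $\av{\sigma^q}$ with $\tau=1$, and for $\av{\sigma_0^2\sigma_\tau^2}$ with $q=4$.
\end{theorem}

Since $\av{(x_\tau-x_0)^2}=\tau$, and $T$ can be sent to infinity at fixed $\alpha$, the multiscaling is not a crossover. The correlation of $\sigma^2$ decays with an exponent close to $8\alpha^2$, much more slowly than the law $\tau^{-2\alpha}$ found away from instability.

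\begin{theorem}[log-normal volatility]\label{T2}
Fix $b$. Let $\alpha\to0$, with $n$ and $\tau\in[1,T]$ chosen so that $\lambda^2\log T\to L_0<\infty$ and $\lambda^2\log(T/\tau)\to L_1$. Then:
\begin{itemize}
\item $(\log\sigma_0,\log\sigma_\tau)$ converges in law to a Gaussian pair with means $-L_0$, variances $L_0$ and covariance $L_1$;
\item $(x_\tau-x_0)/\sqrt\tau$ converges in law to $\xi e^\omega$, where $\xi$ is a standard Gaussian variable and $\omega$ an independent Gaussian variable of mean $-L_1$ and variance $L_1$.
\end{itemize}
All moments of positive order of $(\sigma_0,\sigma_\tau)$ and of $|x_\tau-x_0|/\sqrt\tau$ converge as well.
\end{theorem}

In this limit the spectrum in (\ref{target}) holds for every $q>0$, and $\av{\sigma_0\sigma_\tau}/\av\sigma^2\sim(T/\tau)^{\lambda^2}$.

For the tails, let $\mu=\sup\{q:\av{\sigma^q}<\infty\}$ and
\be
\Gamma=\max_{z>0}\ \sum_{j<n}g_j\frac{4z\kappa_j}{(z+\kappa_j)^2}.
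\label{Gamma}
\ee

\begin{theorem}[tails]\label{T3}
There are $c,C_1>0$, depending only on $b$, such that for all $n$:
\begin{enumerate}
\item[(a)] $\mu\le1+1/\Gamma$ for every $\alpha$;
\item[(b)] $\mu\ge3+(1-C_1\alpha T^{1/3})/\Gamma$ if $C_1\alpha T^{1/3}<1$;
\item[(c)] $\mu\ge c/\alpha$ if $\alpha\le c$.
\end{enumerate}
As $\alpha\to0$ and $n\to\infty$ one has $\Gamma\sim4\vartheta\alpha$. Thus $\mu$ is of order $1/\alpha$, and $\mu\sim1/(4\vartheta\alpha)$ if in addition $\alpha T^{1/3}\to0$.
\end{theorem}

The spacing of the horizons enters the leading order only through $\vartheta$, and $\vartheta-1$ is below $3\times10^{-4}$ for $b\le5$ and below $10^{-2}$ for $b\le10$. A ladder with the ratios of hours, days, weeks and months thus acts like a continuum of horizons. What sets $\lambda^2$ is the decay of the weights along the ladder.

\section{Dynamics of the cascade}

We write $\cF_t$ for the past at time $t$, $\|\cdot\|_p$ for the $L^p$ norm, and $[M]$ for the quadratic variation. For continuous martingales started from zero we use the Burkholder--Davis--Gundy ({\sc bdg}) inequalities: $\|\sup|M|\|_p$ and $\|[M]^{1/2}\|_p$ are comparable, and the first is at most $C\sqrt p$ times the second when $p\ge2$ \cite{Davis}. Constants never depend on $n$, $k$ or $\alpha$ unless we say so.

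\subsection{Averaging out the fast traders}

Define
\[
E_k=\delta\sum_{j<k}\rho^{j-k}Y_j^2,\qquad Z_k=\delta\sum_{j<k}\rho^{j-k}Y_j .
\]
Since $\sum_{j<k}g_j=1-\rho^k$ and $\sum_{j<k}g_jQ_j=V-\rho^kA_k$, Eq.~(\ref{dQ}) gives the balance law
\be
(V-A_k)\,dt=-dE_k+2Z_k\,dx .
\label{balance}
\ee
The right hand side carries a factor $\delta$. The fast traders therefore move variance around in time, but hardly change its average.

\begin{lemma}\label{L1}
There are $c,C>0$, depending only on $b$, such that if $p\ge2$ and $\alpha p\le c$, the norms $a_k=\|A_k\|_p$ are finite. Moreover, for $k<n$ and any interval $I=[t_0,t_1]$ of length at most $\tau_k$,
\begin{gather}
\rho\,a_{k+1}\le a_k\le e^{Cp\delta}a_{k+1},\label{ak}\\
\Big\|\sup_I|Y_j|\Big\|_{2p}\le C\sqrt{p\tau_ka_k}\times
\begin{cases}b^{-(k-j)/8},&j\le k,\\ (b/\rho)^{(j-k)/2},&j\ge k,\end{cases}\label{Yj}\\
\Big\|\sup_{t\in I}\Big|\int_{t_0}^t(V-A_k)\,ds\Big|\Big\|_p\le Cp\delta\tau_ka_k,\label{hom}\\
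\Big\|\sup_{t\in I}|A_k(t)-A_k(t_0)|\Big\|_p\le Cp\delta a_k .\label{osc}
\end{gather}
\end{lemma}

\noindent{\it Proof.} Start first from $Y=0$ at time $0$, so that all moments are finite at finite times. Let $a_k$ denote for now the supremum of $\|A_k(t)\|_p$ over $t\le t_*$. Let $v_k$ be the supremum of $\kappa_k\|\int_IV\|_p$ over intervals $I\subset[0,t_*]$ of length at most $\tau_k$. Both are continuous in $t_*$, and $0=v_k<a_k$ at $t_*=0$. We assume $v_k\le2a_k$ for all $k<n$, and improve this bound.

Cut the past into pieces of length $\tau_j$ and integrate by parts on each. By {\sc bdg}, $\|\sup_I|Y_j|\|_{2p}\le C\sqrt{p\tau_ja_j}$ whenever $|I|\le\tau_j$. Hence $\|Q_j\|_p\le Cpa_j$, and
\[
\rho a_{j+1}\le a_j\le\rho a_{j+1}+Cp\delta a_j .
\]
This gives (\ref{ak}), and (\ref{Yj}) for $j\ge k$. We take $c$ so small that $1/\rho$ and $e^{Cp\delta}$ are at most $b^{1/16}$. For $j<k$, covering $I$ by at most $2b^{k-j}$ intervals of length $\tau_j$ costs a factor $(2b^{k-j})^{1/2p}\le2b^{(k-j)/4}$. This gives the other half of (\ref{Yj}). Summing over $j<k$,
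\[
\Big\|\sup_I|Z_k|\Big\|_{2p}\le C\delta\sqrt{p\tau_ka_k},\qquad\Big\|\sup_IE_k\Big\|_p\le Cp\delta\tau_ka_k .
\]
By {\sc bdg} and H\"older's inequality,
\[
\Big\|\sup_I\Big|\int Z_k\,dx\Big|\Big\|_p\le C\sqrt p\,\Big\|\sup_I|Z_k|\Big\|_{2p}\Big\|\int_IV\Big\|_p^{1/2}\le Cp\delta\tau_ka_k .
\]
Now (\ref{balance}) gives (\ref{hom}), and so $v_k\le(1+Cp\delta)a_k\le\frac32a_k$ for $c$ small. By continuity the assumption holds for every $t_*$.

For $j\ge k$, the equation for $Y_j$ and (\ref{Yj}) show that its variation over $I$ is at most $C\sqrt{p\tau_ka_k}$ in $L^{2p}$. That of $Q_j$ is then at most $Cpa_k(b\rho)^{-(j-k)/2}$ in $L^p$. Summing gives (\ref{osc}).

Finally let $t_*\to\infty$. The suprema $a_k$ stay bounded, by (\ref{ak}) and $a_n=1$. Their limits are at least the stationary norms, by Fatou's lemma. They are also at most these norms, by Jensen's inequality: $A_k$ is convex in $Y$, and by linearity the solution started from zero is the mean of the stationary one given the noise after time $0$. The other bounds pass to the limit by Fatou's lemma. \hfill$\square$

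\medskip
This proves Theorem \ref{T3}(c), after reducing $c$. Until the end of Section 5, $p\ge2$ is fixed, $\alpha$ is small, and constants may depend on $p$. We use the lemma on intervals of length a fixed multiple of $\tau_k$ by cutting them into pieces.

\subsection{The variance forecast and the trap model}

The drift of the factors in (\ref{product}) is hard to compute directly. We avoid it by following the forecast $F(u)=\av{V_0|\cF_{-u}}$, which is a martingale as $u$ decreases. By (\ref{dQ}), $F(u)=\sum_{j\le n}\pi_j(u)Q_j(-u)$, where $\pi_j(0)=g_j$ and
\be
\pi_j'=-\kappa_j\pi_j+g_jr,\qquad r=\sum_{j<n}\kappa_j\pi_j .
\ee
Here and in the next proof, $\kappa_n$ is replaced by $0$. This is the master equation of the trap model of aging \cite{Trap}: a walker leaves state $j$ at rate $\kappa_j$ and picks a new state with probabilities $g$. In particular $\sum_j\pi_j=1$. Put $U(u)=1+\int_0^ur$, so that $\pi_n=g_nU$.

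\begin{lemma}\label{L2}
For $0\le k<n$, $\tau_k\le u\le\tau_{k+1}$ and $j<n$,
\be
\rho^kU(u)=1+O(\delta),\qquad\pi_j(u)=g_jU(u)\left[e^{-\kappa_ju}+O(\delta b^{-|j-k|})\right].
\label{pi}
\ee
\end{lemma}

\noindent{\it Proof.} On the states $j<n$, the generator $G_{ij}=\kappa_i(g_j-1_{i=j})$ is symmetric and negative for the scalar product with weights $g_i\tau_i$. In this scalar product $r(u)=(\kappa,e^{uG}\kappa)$, so $r$ decreases. Solving for $\pi_j$,
\be
\frac{\pi_j(u)}{g_j}=e^{-\kappa_ju}+\int_0^ue^{-\kappa_j(u-s)}r(s)\,ds,
\label{duh}
\ee
which lies between $Ue^{-\kappa_ju}$ and $U$. The lower bound, summed over $j\ge k$, gives $1\ge\rho^kU(1-C\delta)$. For $j<k$, split the integral at $u/2$ and use $r(u/2)\le2U/u$. This gives $\pi_j\le Cg_jU\tau_j/u$, whence $1\le\rho^kU(1+C\delta)$. The first claim follows.

It implies $U(s)-U(s/b)\le C\delta U(s)$ for $b\le s\le T$. As $r$ decreases and $r(0)\le C\delta$, we get $r(s)\le C\delta U(u)/s$ for all $0<s\le u$. By (\ref{duh}),
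\[
0\le\frac{\pi_j}{g_j}-Ue^{-\kappa_ju}\le C\delta U\int_0^ue^{-\kappa_j(u-s)}\min(\kappa_j,1/s)\,ds\le C\delta U\min\Big(\kappa_ju,\frac1{\kappa_ju}\Big).
\]
This is the second claim. \hfill$\square$

\medskip
We have $|e^{-\kappa_ju}-1_{j\ge k}|\le Cb^{-|j-k|}$, and $\rho^{j-k}\|Q_j\|_p\le Ca_kb^{|j-k|/8}$ by Lemma \ref{L1}. Therefore
\be
\|F(u)-A_k(-u)\|_p\le C\delta a_k\qquad(\tau_k\le u\le\tau_{k+1}).
\label{FA}
\ee
Write $F_k=F(\tau_k)$. By (\ref{FA}) and (\ref{osc}), this sequence runs from $F_n=1+O(\delta)$ to $F_0=V_0+O(\delta a_0)$, with errors in $L^p$.

\subsection{The variance added by one scale}

At time $t=-u$ the forecast moves by $2S\,dx$, where $S=\sum_{j<n}\pi_j\kappa_jY_j$. Its quadratic variation over $I_k=[-\tau_{k+1},-\tau_k]$ is
\[
B_k=4\int_{I_k}S^2V\,dt .
\]
On $I_k$, Eq.~(\ref{pi}) gives $\pi_j\kappa_j\le C\delta\rho^{j-k}\min(\kappa_j,\kappa_k)$. With (\ref{Yj}),
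\be
\Big\|\sup_{I_k}|\pi_j\kappa_jY_j|\Big\|_{2p}\le C\delta\sqrt{\kappa_ka_k}\;b^{-|j-k|/16},\qquad\text{hence}\qquad\|B_k\|_{p/2}\le C\delta^2a_k^2 .
\label{Bk}
\ee
The next lemma is the precise form of the heuristic of Section 3.2.

\begin{lemma}\label{L3}
For every $\epsilon>0$ there are $m$ and $\alpha_0$ such that, for $\alpha\le\alpha_0$ and $m\le k<n-m$,
\be
\left\|\av{B_k|\cF_{-\tau_{k+m}}}-4\lambda^2h\,F_{k+m}^2\right\|_{p/2}\le\epsilon\alpha^2a_k^2 .
\label{key}
\ee
\end{lemma}

\noindent{\it Proof.} Take $l<m$. By (\ref{pi}) and (\ref{Bk}), replacing $S$ by $\delta\sum_{|j-k|\le l}e^{-\kappa_ju}\kappa_jY_j$ changes $B_k$ by at most $(Cb^{-l/16}+C_l\delta)\delta^2a_k^2$ in $L^{p/2}$. It remains to evaluate, for $i,j$ within $l$ of $k$,
\[
J_{ij}=\int_{I_k}\phi\,Y_iY_j\,V\,dt,\qquad\phi(t)=\kappa_i\kappa_je^{2\gamma t},\qquad\gamma=\tfrac12(\kappa_i+\kappa_j).
\]
Put $t_0=-\tau_{k+m}$, $A=A_{k+m}(t_0)$ and $N(t)=\int_{t_0}^t(V-A)\,ds$. Equations (\ref{hom}) and (\ref{osc}) at scale $k+m$ give
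\be
\Big\|\sup_{[t_0,0]}|N|\Big\|_p\le C_m\delta\tau_ka_k .
\label{N}
\ee
We use this bound twice, together with
\be
d(Y_iY_j)=(V-\gamma Y_iY_j)\,dt+(Y_i+Y_j)\,dx .
\label{YY}
\ee

First write $V\,dt=A\,dt+dN$ in $J_{ij}$, and integrate the second part by parts using (\ref{YY}). Every resulting term contains one factor $N$. The other factors are controlled by $|\phi|+\tau_k|\phi'|\le C_l\kappa_k^2$, by (\ref{Yj}), and by $\|\int_{I_k}V\|_p\le C\tau_ka_k$. H\"older's inequality, with {\sc bdg} for the stochastic integral, gives
\[
\Big\|J_{ij}-A\int_{I_k}\phi\,Y_iY_j\,dt\Big\|_{p/2}\le C_{l,m}\,\delta a_k^2 .
\]
Second, for $t\in I_k$, solving (\ref{YY}) gives
\[
\av{Y_iY_j(t)|\cF_{t_0}}=\frac A\gamma+e^{-\gamma(t-t_0)}\Big(Y_iY_j(t_0)-\frac A\gamma\Big)+\Big\langle\int_{t_0}^te^{-\gamma(t-s)}dN(s)\Big|\cF_{t_0}\Big\rangle .
\]
The last integral is at most $2\sup|N|$. Also $\gamma(t-t_0)\ge b^{m-l}-b$, and $a_{k+m}\le2a_k$ once $\alpha$ is small. The last two terms are therefore at most $(C_le^{-b^{m-l}}+C_m\delta)\tau_ka_k$ in $L^p$.

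Up to these errors, $\av{B_k|\cF_{t_0}}$ equals
\[
4\delta^2A^2\sum_{i,j}\int_{\tau_k}^{\tau_{k+1}}\frac{2\kappa_i\kappa_j}{\kappa_i+\kappa_j}\,e^{-(\kappa_i+\kappa_j)u}\,du .
\]
As $l\to\infty$ the sum extends to all integers $i,j$, with $\kappa_i=b^{-i}$. Shifting $i$ and $j$ together amounts to rescaling $u$ by a power of $b$. For each value of $d=j-i$ the intervals of integration therefore join into $(0,\infty)$, and the sum tends to
\[
\sum_{d\in\mathbb Z}\frac{2\kappa_0\kappa_d}{(\kappa_0+\kappa_d)^2}=\frac12\sum_{d\in\mathbb Z}\sech^2\frac{dh}2=\frac{2\vartheta}h .
\]
Now $8\vartheta\delta^2/h=4\lambda^2h\,(1+O(\alpha))$, and (\ref{FA}) allows us to replace $A$ by $F_{k+m}$. Choosing $l$ large, then $m$ large, then $\alpha_0$ small proves the lemma. \hfill$\square$

\medskip
The relative revision of the forecast thus has a variance close to $4\lambda^2\,du/u$. This is the inverse square root memory kernel singled out in \cite{B}. Here it acts on the {\it logarithm} of the variance, which is why the law will be log-normal rather than normal.

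\section{Temporal power-laws}

\subsection{Multiscaling: proof of Theorem \ref{T1}}

Take $p=q/2$. It\^o's formula gives
\be
\av{F_k^p}-\av{F_{k+1}^p}=\tfrac12p(p-1)\Big\langle\int_{I_k}F^{p-2}\,d[F]\Big\rangle .
\label{ito}
\ee
Suppose $m\le k<n-m$. By (\ref{Bk}) and {\sc bdg},
\be
\Big\|\sup_{I_k}|F-F_{k+m}|\Big\|_p\le C_m\delta a_k .
\label{slow}
\ee
For $p>2$, replacing $F^{p-2}$ by $F_{k+m}^{p-2}$ in (\ref{ito}) therefore costs at most $C_m\delta^{2+\min(1,p-2)}a_k^p$. For $p=2$ there is nothing to replace. We then condition on $\cF_{-\tau_{k+m}}$ and apply (\ref{key}) with H\"older's inequality. Since $\|F_{k+1}\|_p$ and $\|F_{k+m}\|_p$ both equal $a_k(1+O(m\delta))$, we find for small $\alpha$
\[
\log\frac{\av{F_k^p}}{\av{F_{k+1}^p}}=2\lambda^2h\,p(p-1)+O(\epsilon\alpha^2).
\]
For the at most $2m$ other values of $k$, this logarithm is $O(\delta^2)$ by (\ref{Bk}), and their total contribution is bounded. Summing down from $k=n$ and using (\ref{FA}),
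\be
\log a_k^p=\left[2\lambda^2p(p-1)+O(\epsilon\alpha^2)\right]\log\frac T{\tau_k}+O(1).
\label{moments}
\ee
Note that $2p(p-1)=q(q-2)/2$. After renaming $\epsilon$, the case $k=0$ is the claim for $\av{\sigma^q}$.

Let $\tau_k\le\tau\le\tau_{k+1}$. By (\ref{hom}) and (\ref{osc}),
\be
\Big\|\int_0^\tau V\,dt-\tau A_k(0)\Big\|_p\le C\delta\tau a_k .
\label{clock}
\ee
The {\sc bdg} and Doob inequalities show that $\av{|x_\tau-x_0|^q}$ is comparable to $(\tau a_k)^p$, which proves (\ref{ms}).

For the correlation take $p=2$. Stationarity of $\av{Y_j^4}$ gives $\av{VQ_j}=\av{Q_j^2}/3$ for $j<n$. Hence, exactly,
\[
\av{V_0V_\tau}=\tfrac13\sum_{j<n}\pi_j(\tau)\av{Q_j^2}+\pi_n(\tau).
\]
We have $\av{Q_j^2}\le Ca_j^2$. For $j\ge k$, $a_j\le Ca_k$ because $F$ is a martingale. For $j<k$, $\pi_ja_j^2\le Cb^{-(k-j)/2}a_k^2$ by (\ref{pi}) and (\ref{ak}). So the sum is at most $Ca_k^2$. For $j>k$ we have $\pi_j\ge g_j\rho^{-k-1}/C$, and Jensen's inequality shows that the sum is at least $\av{A_{k+1}^2}/C$. Thus $\av{V_0V_\tau}$ is comparable to $a_k^2$, and (\ref{moments}) concludes the proof. \hfill$\square$

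\subsection{The log-normal law: proof of Theorem \ref{T2}}

Now $\alpha^2n$ is bounded. By (\ref{moments}), for each $p$ all the $a_k$ are bounded as $\alpha\to0$. Let
\[
\cP_sf(y)=\av{f(ye^{\sqrt s\,\xi-s/2})},\qquad\partial_s\cP_sf=\tfrac12y^2\,\partial_y^2\cP_sf,
\]
with $\xi$ a standard Gaussian variable. We use bounded smooth test functions on $[0,\infty)$ with bounded derivatives. This class is stable under products and under $\cP_s$, with bounds that are uniform for bounded $s$. We claim that, uniformly in $0\le k_1\le k_2\le n$,
\be
\left\|\av{f(F_{k_1})|\cF_{-\tau_{k_2}}}-\cP_{4\lambda^2h(k_2-k_1)}f(F_{k_2})\right\|_1\to0 .
\label{semi}
\ee

Put $f_k=\cP_{4\lambda^2h(k-k_1)}f$. For $k_1\le k<k_2-m$ and $k\ge m$, apply It\^o's formula to $f_k(F)$ on $I_k$, and expand $f_{k+1}-f_k$ to first order in $s$. Using (\ref{Bk}) and (\ref{slow}) with $p=4$,
\[
f_k(F_k)-f_{k+1}(F_{k+1})=\Delta M_k+\tfrac12f_k''(F_{k+m})\left(B_k-4\lambda^2hF_{k+m}^2\right)+R_k,
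\]
where $\Delta M_k$ is a martingale increment and $\|R_k\|_1\le C_m\delta^3$. By Lemma \ref{L3}, the conditional mean of the middle term is $O(\epsilon\alpha^2)$ in $L^1$. Each of the at most $2m$ other values of $k$ contributes $O(\delta^2)$. Summing over $k$, the left hand side of (\ref{semi}) is at most $C\epsilon\alpha^2n+C_m(\delta^3n+\delta^2)$. Since $\epsilon$ is arbitrary, the claim follows.

Let $\tau_k\le\tau\le\tau_{k+1}$, $s=4\lambda^2hk$ and $s'=4\lambda^2h(n-k)$. By (\ref{FA}) and (\ref{osc}), the forecast of $V_\tau$ made at time $\tau-\tau_k\ge0$ differs from $F_k$ by $O(\delta)$ in $L^2$. We apply (\ref{semi}) three times: to the forecasts of $V_\tau$ below scale $k$, to those of $V_0$ below scale $k$, and to those of $V_0$ above scale $k$. This gives
\begin{align*}
\av{f(V_0)\,g(V_\tau)}&=\av{f(V_0)\,\cP_sg(F_k)}+o(1)\\
&=\av{\cP_sf(F_k)\,\cP_sg(F_k)}+o(1)=\cP_{s'}(\cP_sf\cdot\cP_sg)(1)+o(1).
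\end{align*}
Hence $(V_0,V_\tau)$ converges in law to $(\Lambda\Lambda_1,\Lambda\Lambda_2)$. The three factors are independent log-normal variables of mean one. The logarithm of $\Lambda$ has variance $4L_1$, and those of $\Lambda_1$ and $\Lambda_2$ have variance $4(L_0-L_1)$. Since $\log\sigma=\frac12\log V$, this is the first statement.

For the second, write $x_\tau-x_0=\beta(\int_0^\tau V)$, where $\beta$ is a Brownian motion independent of $\cF_0$. By (\ref{clock}), the argument of $\beta$ is $\tau(A_k(0)+o(1))$ in probability. By (\ref{FA}) and (\ref{semi}), $A_k(0)$ converges in law to $\Lambda$. The limit is thus $\xi\sqrt\Lambda$. Moments converge because those of every order stay bounded. \hfill$\square$

\section{Distributional power-laws}

The log-normal law describes the bulk of the distribution. The far tail comes from runaway episodes, where a trend raises the activity and the activity happens to extend the trend. We now prove the rest of Theorem \ref{T3}.

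\subsection{The cost of a runaway}

Let $z$ attain the maximum in (\ref{Gamma}), and set, for $j<n$,
\[
c_j=\frac{4z}\Gamma\frac{g_j\kappa_j}{(z+\kappa_j)^2},\qquad w_j=\frac{(z+\kappa_j)c_j}{2\sqrt{g_j\kappa_j}} .
\]
Then $\sum c_j=1$ and $|w|^2=z/\Gamma$. Define $\ell=\sum c_jY_j$ and $R_t=\exp(w\cdot W_t-|w|^2t/2)$, with $W_0=0$. From (\ref{model}),
\[
d\ell=-\tfrac12\sum c_j\kappa_jY_j\,dt+dx,\qquad d[R,\ell]=\tfrac12R\sum(z+\kappa_j)c_jY_j\,dt .
\]
So $e^{-zt/2}R_t\ell_t$ is a local martingale. It is a true martingale because $\sup|\ell|$ is square integrable on bounded intervals and $\sup R$ has all its moments. For $q>1$, H\"older's inequality and stationarity give
\[
e^{zt/2}\av{|\ell_0|}=\av{R_t\,\ell_t\,{\rm sign}\,\ell_0}\le\|\ell_0\|_q\exp\frac{zt}{2\Gamma(q-1)} .
\]
Here $\av{|\ell_0|}>0$, since $\ell$ has a nonzero martingale part. If $q>1+1/\Gamma$, letting $t\to\infty$ forces $\|\ell_0\|_q=\infty$. As $|\ell|$ is bounded by a multiple of $\sigma$, this proves (a).

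\subsection{No runaway is cheaper}

The above scenario is a purely exponential trend. To show that no other is more likely, we use a cubic Lyapunov function. With sums over $j<n$, put
\[
\Psi=\sum g_j\kappa_j|Y_j|^3,\quad D=\sum g_j\kappa_j^2|Y_j|^3,\quad H=\sum g_j\kappa_jY_j^2,\quad K=\sum g_j\kappa_j|Y_j| .
\]
Thus $V=H+g_n$. The generator of $Y$ is ${\cal L}=-\frac12\sum\kappa_jY_j\partial_j+\frac12V(\sum\partial_j)^2$. For $q\ge3$ and $Y\neq0$,
\be
{\cal L}\Psi^{q/3}\le\frac q2\,\Psi^{q/3-1}\left[-D+2KV+(q-3)\frac{H^2V}\Psi\right].
\label{lyap}
\ee
For any $z>0$, H\"older's inequality gives
\[
H^3\le(z\Psi+D)^2\sum\frac{g_j\kappa_j}{(z+\kappa_j)^2}.
\]
The choice $z=D/\Psi$ yields $H^3\le\Gamma D\Psi$, with the {\it same} constant $\Gamma$ as in (a).\footnote{This is a discrete inequality of Carlson's type, and the free parameter is Hardy's device for proving it \cite{Carlson}.} Two more applications of H\"older's inequality give
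\[
2KH\le2D\Big(\sum g_j\kappa_j^{1/2}\Big)^{2/3}\Big(\sum g_j\tau_j\Big)^{1/3}\le C_1\alpha T^{1/3}D .
\]
Suppose $(q-3)\Gamma+C_1\alpha T^{1/3}<1$. We have $D\ge\Psi/T$, and the terms of (\ref{lyap}) containing $g_n$ have degree $q-2$ in $Y$. Hence ${\cal L}\Psi^{q/3}\le C'-c'\Psi^{q/3}$, with positive constants that depend on all the parameters. For the solution started from zero, $\av{\Psi^{q/3}}$ stays below $C'/c'$. By Fatou's lemma the stationary moment of order $q$ is finite, which proves (b).

It remains to estimate $\Gamma$. The fraction in (\ref{Gamma}) equals $\sech^2(\frac12\log z\tau_j)$. Its sum over all integers $j$ is a periodic function of $\log z$ with positive Fourier coefficients. It is therefore largest when $z$ is a power of $b$, where it equals $4\vartheta/h$. So $\Gamma\le4\vartheta\delta/h$. Taking $z=\kappa_m$, with $m\to\infty$, $n-m\to\infty$ and $\alpha m\to0$, shows that this bound is asymptotically attained. \hfill$\square$

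\section{Concluding remarks}

The cascade needs no multiplicative rule of behaviour. Each class of traders corrects the consensus of the slower ones by a small fraction $\delta$, and the size of the correction is itself set by that consensus. The balance law (\ref{balance}) prevents the faster traders from spoiling this, however many time scales they span. A single small number $\alpha$ then fixes the width of the log-normal law, the decay of the correlations, the multifractal spectrum and the order of magnitude of the tail exponent.

Several questions remain. Our threshold $\alpha_0$ is not explicit. The value $\lambda^2=0.05$ would correspond to $\alpha\simeq0.16$, close to the value $0.15$ used in \cite{BB}, but we have no control of the corrections there. At fixed $\alpha$, we have confined the exponents of order $q\ge4$ to a narrow interval, without proving that they converge as $T\to\infty$. Lower orders are obtained only in the limit of Theorem \ref{T2}. We expect $\mu\sim1/(4\vartheta\alpha)$ to hold without the condition $\alpha T^{1/3}\to0$, but have proved only the upper bound and the order of magnitude in that generality. Finally, the model takes the unit gain and the distribution of horizons as given. It reduces the apparent universality of $\lambda^2$ and $\mu$ to that of these two ingredients, which it does not explain.

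\begin{thebibliography}{99}
\bibitem{B} J.-P. Bouchaud, {\it Power-laws in economy and finance: some ideas from physics}, preprint (2000); Quantitative Finance {\bf 1}, 105 (2001).
\bibitem{BDM} E. Bacry, J. Delour, J.-F. Muzy, {\it Multifractal random walk}, Phys. Rev. E {\bf 64}, 026103 (2001).
\bibitem{MFC} B. Mandelbrot, A. Fisher, L. Calvet, {\it A multifractal model of asset returns}, Cowles Foundation Discussion Paper 1164 (1997).
\bibitem{CF} L. Calvet, A. Fisher, {\it Forecasting multifractal volatility}, J. Econometrics {\bf 105}, 27 (2001).
\bibitem{FS} V. Filimonov, D. Sornette, {\it Self-excited multifractal dynamics}, arXiv:1008.1430.
\bibitem{HARCH} U. M\"uller, M. Dacorogna, R. Dav\'e, R. Olsen, O. Pictet, J. von Weizs\"acker, J. Empirical Finance {\bf 4}, 213 (1997).
\bibitem{ZL} G. Zumbach, P. Lynch, {\it Heterogeneous volatility cascade in financial markets}, arXiv:cond-mat/0105162.
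\bibitem{BDB} P. Blanc, J. Donier, J.-P. Bouchaud, {\it Quadratic Hawkes processes for financial prices}, Quantitative Finance {\bf 17}, 171 (2017).
\bibitem{GL} J. Guyon, J. Lekeufack, {\it Volatility is (mostly) path-dependent}, Quantitative Finance {\bf 23}, 1221 (2023).
\bibitem{BB} L. Borland, J.-P. Bouchaud, {\it On a multi-timescale statistical feedback model for volatility fluctuations}, arXiv:physics/0507073.
\bibitem{EG} P. Embrechts, R. Gr\"ubel, {\it HARCH processes are heavy tailed}, Extremes {\bf 2}, 87 (1999).
\bibitem{JR} T. Jaisson, M. Rosenbaum, Ann. Appl. Probab. {\bf 26}, 2860 (2016).
\bibitem{DJR} A. Dandapani, P. Jusselin, M. Rosenbaum, Quantitative Finance {\bf 21}, 1235 (2021).
\bibitem{Unified} J. Muhle-Karbe, Y. Ouazzani Chahdi, M. Rosenbaum, G. Szymanski, {\it A unified theory of order flow, market impact, and volatility}, arXiv:2601.23172.
\bibitem{Ram} S. N. Ramachandran, {\it Algorithmic market making can lead to rough volatility through the order book}, arXiv:2611.24028.
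\bibitem{HHWX} P. Hager, U. Horst, T. Wagenhofer, W. Xu, {\it Microstructural foundation of rough log-normal volatility models}, preprint (2026).
\bibitem{CSZ} F. Caravenna, R. Sun, N. Zygouras, {\it Universality in marginally relevant disordered systems}, Ann. Appl. Probab. {\bf 27}, 3050 (2017).
\bibitem{Davis} B. Davis, Duke Math. J. {\bf 43}, 697 (1976).
\bibitem{Trap} J.-P. Bouchaud, {\it Weak ergodicity breaking and aging in disordered systems}, J. Phys. I France {\bf 2}, 1705 (1992).
\bibitem{Carlson} F. Carlson, Ark. Mat. Astr. Fys. {\bf 25B}, no.~1 (1934); G. H. Hardy, J. London Math. Soc. {\bf 11}, 167 (1936).
\end{thebibliography}

\end{document}
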